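\documentclass[pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Exact Langevin equation for the full counting statistics of reactor noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Langevin equation that reproduces the factorial moments of every order of the counts detected from a general heterogeneous sub-critical neutron system. It extends an equation of Gabrieli, Shokef and Neder that is exact to second order, and it admits delayed neutrons, correlated emission, spontaneous fission and fission chambers. The equation is the mean transport equation driven by rare bursts of complex amplitude, and we prove that it has a stationary solution with convergent averages arbitrarily close to criticality. Both features of the noise are needed: already in the point model, Brownian noise fails at third order and, for $^{235}$U, every real noise fails at fourth order. The underlying recursion also gives an unbiased, mesh-free Monte Carlo estimator of all factorial cumulants. For capture detectors its cost is linear in the inverse detection efficiency at every order, and in the point model we prove a matching lower bound.
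\end{abstract}
\maketitle

\section{Introduction}

Neutrons that belong to one fission chain reach a detector at correlated times, and the resulting departure from Poisson statistics is used to characterize multiplying systems. The Feynman-alpha method relies on the second moment of the counts~\cite{Feynman}. Several applications need more. Multiplicity counting for safeguards uses the third factorial moment~\cite{Bohnel}, and third- and fourth-order correlations have been measured in sub-critical cores~\cite{Endo2019}.

All these quantities follow from the nonlinear equation of P\'al and Bell for the probability generating function (PGF)~\cite{Pal,Bell}. Its moment hierarchy has been treated by modal expansion~\cite{Endo2006}, by deterministic transport~\cite{Mattingly}, and recently for leakage counts in a diffusion model~\cite{Bessemoulin}. Analogue Monte Carlo handles any geometry, but at a small detection efficiency $\mu$ its cost for order $r$ grows as $\mu^{-r}$. Unbiased non-analogue methods exist~\cite{Booth,Szieberth}, although we know of no cost bound for them at general order.

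Langevin equations offer a different route, in which a random source is added to the equation for the mean~\cite{Cohn,Dubi}. Gabrieli, Shokef and Neder~\cite{GSN} showed that Gaussian white noise of strength $\overline{\nu(\nu-1)}\,F(\mathbf{x})$, where $F$ is the mean fission rate and $\nu$ the fission multiplicity, gives exactly the non-Poisson part of the count covariance in any geometry. Their result is limited to second order, prompt neutrons, a single-neutron source and capture detectors. They also proposed a scheme on a spatial mesh, and estimated from the point model that its cost is of order $1/\mu$.

The natural framework for higher orders is the Poisson representation of Gardiner and Chaturvedi~\cite{GC}, in which factorial moments become ordinary moments of a random intensity. For local binary branching this intensity is a superprocess~\cite{FS}. Events with three or more products require ``higher-order noise''~\cite{Gardiner,Plimak}. At third order its increments scale as $dt^{1/3}$, so their accumulated mean square diverges as the time step vanishes. Complex representations can also give wrong averages because of heavy tails~\cite{Drummond}.

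Here we give a Poisson representation of reactor noise that is free of both difficulties. The noise consists of bursts of random phase and fixed modulus, and the modulus is proportional to the mean size of a fission chain. Such bursts are rare enough for the equation to be stable, while their phases encode every moment of the fission event. To our knowledge, this is the first Langevin equation proved to be exact at all orders for a general sub-critical system. We also show that simpler noises cannot achieve this, and we extend the $1/\mu$ estimate of Ref.~\cite{GSN} to a theorem for every order.

The paper is organized as follows. Section~\ref{sec:def} defines the branching process and the Langevin equation. Section~\ref{sec:noise} calculates the generating function of the Langevin process, and Section~\ref{sec:reactor} that of the counts. Section~\ref{sec:main} compares the two and states the main result, which Section~\ref{sec:point} tests in the point model. Section~\ref{sec:disc} explains the form of the source term and proves the bounds on computational cost.

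\section{Neutron branching process and a Langevin equation for all orders}\label{sec:def}

We call a detection a \emph{click}. For a function $w$ of the detector and time of a click, the PGF and the factorial cumulants $\kappa_r$ are defined by
\begin{equation}
\mathcal{G}[w]=\E\prod_{\text{clicks }y}\big(1+w(y)\big),\qquad
\ln\mathcal{G}[\zeta w]=\sum_{r\ge1}\kappa_r(w)\frac{\zeta^r}{r!}.
\end{equation}
A \emph{gate} is a detector together with a time interval. If $w$ is the indicator of a gate with $N$ counts, then $\kappa_1=\E N$, and $\kappa_2=\mathrm{Var}(N)-\E N$ is the quantity treated in Ref.~\cite{GSN}. The Feynman function is $Y=\kappa_2/\kappa_1$.

We describe the system by three kinds of \emph{objects} $y=(\vartheta,t)$: neutrons, labelled by their phase-space point and time of birth, source events such as spontaneous fissions, and clicks. Each neutron or source event has a \emph{history}, which ends in a random list of products $e=(y_1,\dots,y_n)$. The law $P_y(de)$ of this list, with expectation $\E_y$, is covariant under time translation. Given their starting points, different histories are independent. Clicks have no products. The \emph{chain} of $y$ consists of $y$ and all its descendants. The external source is a stationary Poisson process of neutrons or source events, with intensity $S(dy)$ and finite total rate $S$.

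Geometry and scattering are contained in $P_y$. Capture and leakage give an empty list, and a capture detector gives a single click. A fission gives neutrons with an arbitrary joint law, and a delayed neutron is a product with a later birth time. A fission chamber or a scattering detector gives a click together with neutrons.

We assume that there are finite positive constants $K$, $g$ and $c\ge4$ such that, for every neutron or source event $y$,
\begin{equation}
\begin{gathered}
\E_y[\text{histories in the chain}]\le K,\qquad
\E_y[\text{clicks in the chain}]\le g,\\
\E_y\big[n^2(n-1)e^{n/4}\big]\le c .
\end{gathered}\label{eq:assume}
\end{equation}
The first condition is our definition of sub-criticality. In the point model $K=1/(1-k)$, with $k$ the multiplication factor. The last condition holds for any bounded multiplicity. If clicks can appear in lists with $n\ge2$, we also take $g\ge1$. We write $\|f\|$ for the supremum of $|f|$ over neutrons, source events and clicks of this kind.

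The mean dynamics is given by the operators
\begin{equation}
\hat Mf(y)=\E_y\sum_{j=1}^nf(y_j),\qquad \hat G=\sum_{i\ge0}\hat M^i,\qquad \hat L=1-\hat M^\dagger .
\end{equation}
The one-particle Green operator $\hat G$ gives the mean sum of a function over a chain. For $f$ that vanishes on clicks and $w$ that vanishes off clicks, Eq.~(\ref{eq:assume}) implies
\begin{equation}
\|\hat Gf\|\le K\|f\|,\qquad \|\hat Gw\|\le g\sup|w| .\label{eq:Gbound}
\end{equation}
The operator $\hat L$, with causal inverse $\hat G^\dagger$, is the transport operator in integral form. It acts on a density $\phi$ of births and clicks. Such a density produces lists $e$ at the rate $F_\phi(de)=\int\phi(dy)P_y(de)$.

Branching enters through the polynomials
\begin{equation}
Q_n(u_1,\dots,u_n)=\prod_{j=1}^n(1+u_j)-1-\sum_{j=1}^nu_j=\sum_{|J|\ge2}\ \prod_{j\in J}u_j ,
\end{equation}
where $J$ runs over subsets of $\{1,\dots,n\}$. They vanish for $n\le1$. We put $\hat Qu(y)=\E_yQ_n(u(y_1),\dots,u(y_n))$, and we fix
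\begin{equation}
R=2cK,\qquad \rho=\frac{1}{32cKg},\qquad q_n=2Q_n(R^{-1},\dots,R^{-1}).\label{eq:R}
\end{equation}

A \emph{burst} is a list $e=(y_1,\dots,y_n)$ with amplitudes $\xi_j=Re^{i\theta_j}$. We call each pair $(y_j,\xi_j)$ an \emph{injection}. Our Langevin equation involves a complex density $\phi$ and a positive density $\Phi$ that bounds it,
\begin{equation}
\hat L\phi=S+\sum_{\text{bursts}}\sum_j\xi_j\,\delta_{y_j},\qquad
\hat L\Phi=S+\sum_{\text{bursts}}\sum_jR\,\delta_{y_j}.\label{eq:Langevin}
\end{equation}
Bursts occur with intensity
\begin{equation}
\Big\{q_nF_\Phi(de)+2\,\mathrm{Re}\big[F_\phi(de)\,Q_n(\xi_1^{-1},\dots,\xi_n^{-1})\big]\Big\}\prod_{j=1}^n\frac{d\theta_j}{2\pi}.\label{eq:rate}
\end{equation}
This is non-negative, because $|\phi|\le\Phi$ and $Q_n$ has non-negative coefficients.

The intensity is additive in $(\phi,\Phi)$, so we can define the process by the cluster construction of Hawkes and Oakes~\cite{HO}. The first generation of bursts is a Poisson process, with intensity~(\ref{eq:rate}) evaluated on the mean solution $\phi=\Phi=\hat G^\dagger S$. Each injection $(y,\xi)$ then independently generates a Poisson process of bursts of the next generation. Its intensity is~(\ref{eq:rate}) evaluated on the response $(\xi\hat G^\dagger\delta_y,\,R\hat G^\dagger\delta_y)$.

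The detector signal of the Langevin process is $\Lambda(w)=\int w\,d\phi$. We aim to show that
\begin{equation}
\E\,e^{\Lambda(w)}=\mathcal{G}[w].\label{eq:aim}
\end{equation}
As in Ref.~\cite{GSN}, we calculate the two sides separately. In the next two sections $w$ is complex, satisfies $|w|\le\rho$, and vanishes outside a time window of arbitrary finite length $T$.

\section{Burst noise transported in time and space}\label{sec:noise}

We begin with a single burst. For $|a|\le1$, consider the positive measure
\begin{equation}
\pi_{n,a}(d\xi)=\Big\{q_n+2\,\mathrm{Re}\big[aQ_n(\xi_1^{-1},\dots,\xi_n^{-1})\big]\Big\}\prod_j\frac{d\theta_j}{2\pi}.
\end{equation}
Its total mass is $q_n$, and for all $u\in\mathbb{C}^n$,
\begin{equation}
\int\pi_{n,a}(d\xi)\Big(e^{\sum_j\xi_ju_j}-1\Big)=a\,Q_n(u_1,\dots,u_n).\label{eq:burst}
\end{equation}
This is a form of Cauchy's formula. To verify it, write the density of $\pi_{n,a}$ as
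\[
q_n+a\sum_{|J|\ge2}\prod_{j\in J}\xi_j^{-1}+a^*\sum_{|J|\ge2}\prod_{j\in J}\frac{\xi_j}{R^2},
\]
and expand the integrand in non-constant monomials $\prod_j(\xi_ju_j)^{m_j}/m_j!$. The phase average of a product of integer powers of the $\xi_j$ vanishes unless all the powers are zero. Hence only the middle term contributes, and each set $J$ in it selects the monomial $\prod_{j\in J}u_j$.

We shall also use Campbell's formula~\cite{Kingman}. If the points of a Poisson process of intensity $I$ carry independent marks $H$, then
\begin{equation}
\E\prod(1+H)=\exp\int\E H\,dI ,\label{eq:Campbell}
\end{equation}
provided that $H\ge0$ or $\int\E|H|\,dI<\infty$.

For an injection $(y,\xi)$, let $X_l$ be the sum of $\xi'\hat Gw(y')$ over this injection and the injections $(y',\xi')$ in its first $l$ generations of descendants. Let $X_l^+$ be the corresponding sum of $R\,\hat G|w|(y')$, so that $|X_l|\le X^+_l$.

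We first bound $X_l^+$. The bursts generated by $(y,\xi)$ have intensity $R\int\hat G(y,dy')P_{y'}(de)\,\pi_{n,\xi/R}$. Equation~(\ref{eq:Campbell}) and induction on $l$ give $\E e^{X_l^+}=e^{RV_l(y)}$, where
\begin{equation}
V_0=\hat G|w|,\qquad V_{l+1}=V_0+\hat G\,\E_{\,\cdot}\Big[q_n\big(e^{R\sum_jV_l(y_j)}-1\big)\Big].\label{eq:V}
\end{equation}
Here $\E_{\,\cdot}[\dots]$ denotes the function $y'\mapsto\E_{y'}[\dots]$. We claim that
\begin{equation}
\|V_l\|\le2g\rho=\frac1{8R}.\label{eq:Vsup}
\end{equation}
This holds for $l=0$ by Eq.~(\ref{eq:Gbound}). Since $R\ge8$, Taylor's theorem gives $q_n\le n(n-1)e^{n/8}/R^2$. If Eq.~(\ref{eq:Vsup}) holds for $l$, then $e^x-1\le xe^x$ yields
\begin{equation}
V_{l+1}\le V_0+\hat BV_l,\qquad
\hat Bf=\frac1R\,\hat G\,\E_{\,\cdot}\Big[n(n-1)e^{n/4}\sum_jf(y_j)\Big].\label{eq:B}
\end{equation}
By Eqs.~(\ref{eq:assume}) and (\ref{eq:Gbound}), the norm of $\hat B$ is at most $cK/R=1/2$. Thus $\|V_{l+1}\|\le g\rho+g\rho$, which proves the claim. This is the reason for taking $R$ large: the rate of bursts falls as $R^{-2}$, while their size grows only as $R$.

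The positive operators $\hat G$ and $\hat B$ commute with time translations. Their bounds therefore hold also in the norm $\|f\|_1=\|\int|f(\cdot,t)|\,dt\|$. In particular $\|V_0\|_1\le g\rho T$, and Eq.~(\ref{eq:B}) gives
\begin{equation}
\int S(dy)\,V_l(y)\le S\|V_l\|_1\le2Sg\rho T .\label{eq:Vint}
\end{equation}
Similarly, for $f\ge0$ we have $\E\int f\,d\Phi\le\int S(dy)\sum_l\hat B^l\hat Gf(y)$. The mean mass of $\Phi$ per unit time is thus at most $2SK$ on neutrons and source events, and at most $2Sg$ on clicks. The sum over generations therefore converges absolutely in every finite time window, with probability one, and defines a stationary solution of Eq.~(\ref{eq:Langevin}).

These bounds allow us to apply Eq.~(\ref{eq:Campbell}) to the complex marks. We claim that $\E e^{X_l}=e^{\xi u_l(y)}$, where
\begin{equation}
u_0=\hat Gw,\qquad u_{l+1}=\hat Gw+\hat G\hat Qu_l .\label{eq:rec}
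\end{equation}
The case $l=0$ is immediate. Assuming the claim for $l$ and using Eq.~(\ref{eq:burst}), we find
\begin{align}
\E e^{X_{l+1}}&=\exp\Big\{\xi\hat Gw(y)+R\,\hat G\,\E_{\,\cdot}\Big[\int\pi_{n,\xi/R}(d\xi')\big(e^{\sum_j\xi'_ju_l(y_j)}-1\big)\Big](y)\Big\}\nonumber\\
&=\exp\big\{\xi\,\hat Gw(y)+\xi\,\hat G\hat Qu_l(y)\big\}.
\end{align}

Let $\Lambda_l(w)$ be the signal obtained from the source and the first $l$ generations of bursts. Replacing the initial injection by the source in the two calculations above, we obtain
\begin{equation}
\E e^{\Lambda_l(w)}=\exp\int S(dy)\,u_l(y),\qquad
\E\exp\int|w|\,d\Phi\le e^{2Sg\rho T}.\label{eq:trunc}
\end{equation}
The inequality follows from Eq.~(\ref{eq:Vint}) by monotone convergence. Since $|\Lambda_l(w)|\le\int|w|\,d\Phi$, dominated convergence gives
\begin{equation}
\E e^{\Lambda(w)}=\lim_{l\to\infty}\exp\int S(dy)\,u_l(y),\label{eq:lhs}
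\end{equation}
which is the left-hand side of Eq.~(\ref{eq:aim}).

\section{Detection statistics in a general sub-critical assembly}\label{sec:reactor}

The right-hand side is governed by the P\'al--Bell equation~\cite{Pal,Bell}. We derive it in a form that identifies each iterate of Eq.~(\ref{eq:rec}). In Refs.~\cite{Feynman,GSN}, pairs of clicks are sorted by their last common fission. We sort sets of any size in the same way, as is done in many-to-few formulas~\cite{HR}.

The chain of $y$ is finite with probability one. For its clicks we write
\begin{equation}
H(y)=\prod_{y'}\big(1+w(y')\big)-1=\sum_{A\ne\emptyset}\ \prod_{y'\in A}w(y'),\label{eq:H}
\end{equation}
where $A$ runs over sets of clicks in the chain. We assign depth zero to a set with one element. A larger set has a last common history, whose products divide it into at least two non-empty parts. Its depth is one plus the largest depth of these parts. By induction, a set of $r$ clicks has depth at most $r-1$.

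Let $H_l(y)$ be the part of the sum~(\ref{eq:H}) with depth at most $l$. Sorting the sets by their last common history gives, in every realization,
\begin{equation}
H_{l+1}(y)=H_0(y)+\sum_{\text{histories in the chain}}Q_n\big(H_l(y_1),\dots,H_l(y_n)\big).
\end{equation}
Given a list of products, their chains are independent, and $Q_n$ is affine in each argument. Hence $\E H_l$ obeys the recursion~(\ref{eq:rec}), provided the sums are absolutely integrable.

To check this, replace $w$ by $|w|$, so that all terms are non-negative. Equation~(\ref{eq:burst}) with $a=1$ shows that $Q_n(v)\le q_n(e^{R\sum_jv_j}-1)$ for $v_j\ge0$. By induction, the iterates for $|w|$ are bounded by $V_l$. By Eqs.~(\ref{eq:Vsup}) and (\ref{eq:Vint}), the sum of the moduli in Eq.~(\ref{eq:H}) then has a finite mean, which is integrable against $S(dy)$.

Returning to complex $w$, we have $\E H_l=u_l$. By dominated convergence, $u_l$ tends to $u=\E H$, both pointwise and after integration against the source, and
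\begin{equation}
u=\hat Gw+\hat G\hat Qu .\label{eq:PB}
\end{equation}
Applying Eq.~(\ref{eq:Campbell}) to the external source now gives
\begin{equation}
\mathcal{G}[w]=\exp\int S(dy)\,u(y)=\lim_{l\to\infty}\exp\int S(dy)\,u_l(y).\label{eq:rhs}
\end{equation}

\section{Langevin equation for the full counting statistics}\label{sec:main}

Comparing Eqs.~(\ref{eq:lhs}) and (\ref{eq:rhs}), we arrive at our main result.

\begin{theorem}\label{th:main}
Under assumption~(\ref{eq:assume}), Eqs.~(\ref{eq:Langevin}) and (\ref{eq:rate}) have a stationary solution with the following properties.

(a) For every $w$ of bounded time support with $|w|\le\rho$, we have $\E e^{|\Lambda(w)|}<\infty$ and $\E e^{\Lambda(w)}=\mathcal{G}[w]$.

(b) Let $N_i$ be the counts in finitely many disjoint gates, and let $\Lambda_i$ be the Langevin signals in these gates. For all orders $r_i$ and any detection efficiency,
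\begin{equation}
\E\prod_iN_i(N_i-1)\cdots(N_i-r_i+1)=\E\prod_i\Lambda_i^{r_i}.\label{eq:moments}
\end{equation}
These moments determine the joint law of the counts. If $\rho>1$, then
\begin{equation}
\mathrm{Prob}(N_i=m_i\text{ for all }i)=\E\prod_ie^{-\Lambda_i}\frac{\Lambda_i^{m_i}}{m_i!}.\label{eq:mixture}
\end{equation}

(c) If only $l$ generations of bursts are kept, Eq.~(\ref{eq:moments}) remains exact for $\sum_ir_i\le l+1$.
\end{theorem}

\begin{proof}
Part (a) follows from Eqs.~(\ref{eq:trunc}), (\ref{eq:lhs}) and (\ref{eq:rhs}). For (b), let $w=\zeta_i$ on gate $i$. Then $\E\prod_i(1+\zeta_i)^{N_i}=\E\exp\sum_i\zeta_i\Lambda_i$, and both sides may be differentiated under the expectation for $|\zeta_i|<\rho$. Derivatives at $\zeta_i=0$ give Eq.~(\ref{eq:moments}). If $\rho>1$, derivatives at $\zeta_i=-1$ give Eq.~(\ref{eq:mixture}). For any $\rho$, the function $\E\prod_iz_i^{N_i}$ is analytic for $|z_i|<1+\rho$, so it is determined by its derivatives at $z_i=1$. For (c), the difference $u-u_l$ contains only sets of at least $l+2$ clicks. By Eq.~(\ref{eq:trunc}), the two generating functions then agree through order $l+1$.
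\end{proof}

The result of Ref.~\cite{GSN} corresponds to $l=1$. The noise $\eta=\hat L\phi-S$ is then additive and is determined by the mean solution $\bar\phi$. The linear and quadratic terms of Eq.~(\ref{eq:burst}) show that it has zero mean and that
\begin{equation}
\E\Big[\int f\,d\eta\int f'\,d\eta\Big]=\int F_{\bar\phi}(de)\sum_{i\ne j}f(y_i)f'(y_j).
\end{equation}
For prompt neutrons emitted independently with spectrum $\chi$, this is the white-noise covariance $\overline{\nu(\nu-1)}F(\mathbf{x})\chi\chi$ of Ref.~\cite{GSN}. Each further generation of bursts makes one more order exact.

\section{Test case: the point model}\label{sec:point}

Consider prompt neutrons with fission, detection and total reaction rates $\lambda_f$, $\lambda_d$ and $\lambda$, a capture detector and a single-neutron source. Let $P(n)$ be the multiplicity distribution and $\nu_j$ its factorial moments. Then $k=\nu_1\lambda_f/\lambda$, the decay constant is $\alpha=\lambda(1-k)$, the efficiency is $\mu=\lambda_d/\lambda_f$, and the fission rate is $F=S\lambda_f/\alpha$. We take $K=\lambda/\alpha$ and $g=\lambda_d/\alpha$.

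Let $\psi(t)$ and $\Psi(t)$ be the neutron populations that correspond to the birth densities $\phi$ and $\Phi$. Equation~(\ref{eq:Langevin}) becomes
\begin{equation}
\frac{d\psi}{dt}=S-\alpha\psi+\sum_{\text{bursts}}(\xi_1+\dots+\xi_n)\,\delta(t-t_{\rm burst}),\qquad
\Lambda(w)=\lambda_d\int w\psi\,dt .
\end{equation}
The equation for $\Psi$ is the same with jumps $nR$, and bursts occur at the rate $\lambda_fP(n)\Psi\,\pi_{n,\psi/\Psi}$. By Eq.~(\ref{eq:burst}), the function $Z=\E e^{u\psi}$ obeys
\begin{equation}
\frac{\partial Z}{\partial t}=SuZ+\Big(-\alpha u+\lambda_f\sum_{j\ge2}\frac{\nu_j}{j!}u^j\Big)\frac{\partial Z}{\partial u}.\label{eq:gen}
\end{equation}
The auxiliary population $\Psi$ has dropped out. This is the forward master equation for the PGF of the neutron number at $z=1+u$, which checks the construction independently.

For the counts, Eq.~(\ref{eq:PB}) reads
\begin{equation}
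u(t)=\int_t^\infty dt'\,e^{-\alpha(t'-t)}\Big[\lambda_dw(t')+\lambda_f\sum_{j\ge2}\frac{\nu_j}{j!}u(t')^j\Big].\label{eq:PBpoint}
\end{equation}
For a gate of length $T$, its second-order term gives the Feynman formula,
\begin{equation}
Y(T)=Y_\infty\Big(1-\frac{1-e^{-\alpha T}}{\alpha T}\Big),\qquad
Y_\infty=\frac{\nu_2\lambda_f\lambda_d}{\alpha^2}=\frac{k\nu_2}{\nu_1}Kg .
\end{equation}
For a long gate with $w=\zeta$, we have $\ln\mathcal{G}/T\to Su$ order by order, where
\begin{equation}
u=g\zeta+\frac{\lambda_f}{\alpha}\sum_{j\ge2}\frac{\nu_j}{j!}u^j .\label{eq:long}
\end{equation}
This gives $\kappa_3/\kappa_1\to3Y_\infty^2+\nu_3\lambda_f\lambda_d^2/\alpha^3$, in agreement with the known third-order results~\cite{Bohnel,Endo2019}. A Gaussian signal has no third cumulant and misses both terms.

The point model also shows that the radius $\rho$ has the best possible order near criticality. Inside the gate, for $\zeta>0$, Eq.~(\ref{eq:PBpoint}) implies $-du/dt\ge\lambda_d\zeta-\alpha u+\lambda_f\nu_2u^2/2$. If $\zeta>1/(2Y_\infty)$, this quadratic has no real zero, and $u$ diverges in a finite time. The PGF itself is then infinite for long gates. For $k\ge1/2$, both $\rho$ and this threshold are of order $1/(Kg)$.

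\section{Discussion and implications}\label{sec:disc}

\subsection*{Why the Source Term Is Complex and Discontinuous}

One might hope to reach higher orders with a state-dependent Brownian noise, or with a real non-Gaussian noise. Both fail in the point model. We call a random signal \emph{exact to order $r$} if, for every bounded real $w$ of bounded support, the first $r$ cumulants of $\Lambda(w)$ exist and equal $\kappa_1(w),\dots,\kappa_r(w)$.

\begin{theorem}\label{th:nogo}
Consider a point model obeying Eq.~(\ref{eq:assume}), with $S,\lambda_f,\lambda_d,\nu_3>0$.

(a) Let $d\psi=(S-\alpha\psi)dt+\boldsymbol{\sigma}\cdot d\mathbf{W}$, where $\mathbf{W}$ is a Brownian motion and $\boldsymbol{\sigma}$ is non-anticipating, possibly complex, with $\E|\boldsymbol{\sigma}(t)|^3$ locally bounded. Then $\lambda_d\int w\psi\,dt$ is not exact to order three.

(b) If $\nu_2\nu_4<\nu_3^2$, no real signal is exact to order four.

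(c) If the multiplicity is bounded, no real signal is exact to all orders.
\end{theorem}

\begin{proof}
We choose a weight that undoes the decay of the population. For small $\delta$, let $h$ be smooth and supported in $[0,\delta]$, with $0\le h\le1$, and equal to one on all of this interval except a part of length $\delta^2$. Put $w=(\alpha h-h')/\lambda_d$. We claim that, as $\delta\to0$,
\begin{equation}
\kappa_r(w)=F\nu_r\delta+O(\delta^2),\qquad r\ge2.\label{eq:short}
\end{equation}
Expand the solution of Eq.~(\ref{eq:PBpoint}) for the weight $\zeta w$ as $u=\sum_r\zeta^rh_r$. Then $h_1=h$, and for $r\ge2$,
\[
h_r(t)=\lambda_f\int_t^\infty dt'\,e^{-\alpha(t'-t)}\Big[\frac{\nu_r}{r!}h(t')^r+D_r(t')\Big].
\]
Here $D_2=0$, and $D_r$ is a linear combination of products of two or more $h_i$ with $i<r$, at least one of which has $i\ge2$. By induction, $h_r$ and $D_r$ vanish for $t>\delta$, and for $r\ge2$ and $t\le\delta$,
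\[
|D_r(t)|\le C\delta\big(\mathbf{1}_{[0,\delta]}(t)+\delta e^{2\alpha t}\big),\qquad |h_r(t)|\le C\delta e^{\alpha t},
\]
with $C$ independent of $\delta$. Therefore $\kappa_r=r!S\int h_r\,dt=F\int(\nu_rh^r+r!D_r)\,dt$, which gives Eq.~(\ref{eq:short}).

In case (a), integration by parts gives $\Lambda(w)=S\int h\,dt+\int h\,\boldsymbol{\sigma}\cdot d\mathbf{W}$. By the Burkholder--Davis--Gundy and H\"older inequalities, the stochastic integral has third absolute moment $O(\delta^{3/2})$. This contradicts Eq.~(\ref{eq:short}) for $r=3$.

For (b) and (c), let $X=\Lambda(w)-\E\Lambda(w)$ be real. Central moments differ from cumulants by products of cumulants of order at least two, so $\E X^r=F\nu_r\delta+O(\delta^2)$ at every exact order $r\ge2$. As $\delta\to0$, the Cauchy--Schwarz inequality $(\E X^3)^2\le\E X^2\,\E X^4$ becomes $\nu_3^2\le\nu_2\nu_4$, which proves (b). For (c), choose $j\ge2$ with $\nu_{2j}=0$. H\"older's inequality gives
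\[
\E|X|^3\le(\E X^2)^{\frac{2j-3}{2j-2}}(\E X^{2j})^{\frac1{2j-2}}=o(\delta),
\]
which contradicts $\nu_3>0$.
\end{proof}

For thermal fission of $^{235}$U, the distribution of Ref.~\cite{ZH} has $\nu_2\approx4.6$, $\nu_3\approx6.8$ and $\nu_4\approx7.3$. Thus $\nu_2\nu_4\approx34$ is well below $\nu_3^2\approx46$, and part (b) applies.

Order four in part (b) cannot be lowered. Let a real $\psi$ have compensated jumps of size $b=\nu_3/\nu_2$ at the rate $\lambda_f\nu_2\psi/b^2$, so that it is a continuous-state branching process with immigration~\cite{KW}. Its generator is that of Eq.~(\ref{eq:gen}), with $\nu_j$ replaced by $\nu_2b^{j-2}$. The replacement leaves $\nu_2$ and $\nu_3$ unchanged, and no higher $\nu_j$ enters the first three moments.

\subsection*{Numerical Implications}

Between bursts, Eq.~(\ref{eq:Langevin}) requires only a solver for the mean transport equation. The bursts are rare. Since $\E_yq_n\le c/(2R^2)$ and $\Phi$ carries at most $2SK$ histories per unit time on average, their mean rate is at most $S/(4cK)$.

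When the solver is a Monte Carlo code, the phases can be averaged analytically and Eq.~(\ref{eq:rec}) sampled directly. We use a branching estimator, a classical device for nonlinear integral equations~\cite{Ermakov}. Our contribution is a choice of its parameters for which the cost can be bounded, namely
\begin{equation}
m=\lceil cK+1/g\rceil,\qquad p=\frac1{mcK}.
\end{equation}
A \emph{call} at a neutron or source event $y$ runs $m$ independent analogue chains from $y$. It marks each history with $n\ge2$ independently with probability $p$, and returns
\begin{equation}
U(y)=\frac1m\sum_{\text{clicks }y'}w(y')+\frac1{mp}\sum_{\text{marked histories}}Q_n\big(U(y_1),\dots,U(y_n)\big).\label{eq:U}
\end{equation}
The $U(y_j)$ come from new, independent calls, and a call at a click returns $w(y)$. The output is stored as a polynomial in the weights of the recorded clicks.

To estimate the cumulants of a gate of length $T$, draw $y_0$ from the source at time zero, and let $w_\tau$ be the indicator of the gate shifted by $\tau$. With $[\zeta^r]$ denoting a coefficient, set
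\begin{equation}
\tilde\kappa_r=r!\,S\,[\zeta^r]\int d\tau\,U(y_0;\zeta w_\tau).\label{eq:est}
\end{equation}
The integral is explicit: a monomial whose clicks lie in the chosen detector and span a time $\Delta$ contributes $\max(T-\Delta,0)$ times its coefficient. One sample thus serves all orders and gate lengths, with no mesh in space or time.

As in Ref.~\cite{GSN}, we measure cost by the mean number $N_h$ of histories. We express it through the dimensionless form factor
\begin{equation}
f_r=\frac{\kappa_r}{r!\,STg\,(Kg)^{r-1}} .
\end{equation}

\begin{theorem}\label{th:cost}
Under assumption~(\ref{eq:assume}), $\tilde\kappa_r$ is unbiased for every $r$ and $T$. If $\kappa_r>0$, an average of independent samples reaches a relative root-mean-square error $\varepsilon\le1$ with
\begin{equation}
N_h\le\frac{C}{f_r^2\,\varepsilon^2}\Big(K^2+\frac Kg\Big),\label{eq:cost}
\end{equation}
where $C$ depends only on $r$ and $c$. The same holds for the long-gate limit of $\kappa_r/T$.
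\end{theorem}

\begin{proof}
A call starts on average at most $mpK\sup_y\E_y[n\mathbf{1}_{n\ge2}]\le1/2$ further calls. A sample therefore terminates with probability one, and uses on average at most $2mK\le2(c+1)K^2+2K/g$ histories.

Let $U_0$ be the first term of Eq.~(\ref{eq:U}), and let $U_{l+1}$ be Eq.~(\ref{eq:U}) with $U_l$ on the right. The calls are independent and $Q_n$ is affine in each argument, so $\E U_l=u_l$. For $w\ge0$, monotone convergence gives $\E U=u$, coefficient by coefficient in $\zeta$. Time-translation invariance and Eq.~(\ref{eq:rhs}) then give $\E\tilde\kappa_r=\kappa_r$.

Next, set $w=\rho$ on all clicks, and put $\gamma=2g\rho=1/(16cK)\le1/64$. We show by induction that $\E U_l^2\le\gamma^2$ for every call. For a call at a click this follows from $g\ge1$.

Consider the first term of Eq.~(\ref{eq:U}). The number $N$ of clicks in a chain has $\E N\le g$. Sorting pairs by their last common history gives $\E N(N-1)\le cKg^2$. The mean square of the first term is therefore at most
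\[
\rho^2\Big(g^2+\frac{g+cKg^2}{m}\Big)\le2g^2\rho^2=\frac{\gamma^2}2 .
\]

The second term of $U_{l+1}$ is the average of $m$ independent copies of a sum $W$ of scores over one chain. A marked history scores $s=Q_n(U_l(y_1),\dots,U_l(y_n))/p$, and any other history scores zero. Given the list of products, independence and Minkowski's inequality bound the root mean square of $Q_n$ by
\[
Q_n(\gamma,\dots,\gamma)\le\tfrac12n(n-1)\gamma^2e^{n/64}.
\]
Equation~(\ref{eq:assume}) and the inequality $(n-1)/4\le e^{7n/32}$ then give $\E s\le c\gamma^2/4$ and $\E s^2\le c\gamma^4/p$. Hence $v(y)=\E_yW$ is at most $\bar v=cK\gamma^2/4$. Sorting pairs of histories by their last common history, we obtain
\begin{align*}
\E W^2&=\hat G\,\E_{\,\cdot}\Big[s^2+2s\sum_jv(y_j)+\sum_{i\ne j}v(y_i)v(y_j)\Big]\\
&\le\hat G\,\E_{\,\cdot}\big[2s^2+2n^2\bar v^2\mathbf{1}_{n\ge2}\big]
\le2cK\Big(\frac{\gamma^4}p+\bar v^2\Big).
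\end{align*}
The mean square of the second term is thus at most
\[
\bar v^2+\frac{\E W^2}m\le\Big(\frac3{16}+2\Big)(cK\gamma^2)^2\le\Big(\frac{3\gamma}{32}\Big)^2 .
\]
Since $1/\sqrt2+3/32<1$, the induction is complete, and $\E U^2\le\gamma^2$.

The polynomial $U$ has non-negative coefficients and no constant term, so $0\le\tilde\kappa_r\rho^r/r!\le ST\,U(y_0;\rho)$. It follows that
\[
\frac{\E\tilde\kappa_r^2}{\kappa_r^2}\le\frac{4(32c)^{2r-2}}{f_r^2}.
\]
It suffices to average $\varepsilon^{-2}$ times this number of samples, rounded up, which gives Eq.~(\ref{eq:cost}). For long gates, divide Eq.~(\ref{eq:est}) by $T$. The factors $\max(1-\Delta/T,0)$ increase to one, and both conclusions pass to the limit.
\end{proof}

For capture detectors, the form factor is unchanged if the probability of registering a capture is reduced and $g$ is reduced in proportion. In any fixed geometry, the cost is therefore $O(1/\mu)$ at every order.

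For long gates, $f_r$ can also be bounded uniformly in the distance from criticality. Suppose that the source emits single neutrons, and that the neutrons of a fission are independent, with a law that depends only on the fission site. Suppose also that a neutron drawn from the source, or from any of these laws, starts a chain with on average at least $\beta g$ clicks in the detector and at least $\beta K$ pairs of sibling neutrons. Take $w=\zeta$ on the detector at all times, and let $b_r$ be the infimum over these laws of the mean of $[\zeta^r]u$. Keeping only pair terms in Eq.~(\ref{eq:PB}) gives $b_1\ge\beta g$ and $b_r\ge\beta Kb_1b_{r-1}$. Hence
\begin{equation}
\lim_{T\to\infty}f_r\ge\beta^{2r-1}.
\end{equation}
In the point model we may take $\beta=\min\{1,k\nu_2/(2\nu_1)\}$. For $k\ge1/2$, the long-gate cost is then
\begin{equation}
N_h\le\frac{C'}{\varepsilon^2}\Big[\frac1{(1-k)^2}+\frac{\nu_1}{k\mu}\Big],\label{eq:costpoint}
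\end{equation}
where $C'$ depends only on $r$ and the multiplicity distribution.

For comparison, an analogue calculation tallies $\binom Nr$ in each source chain. This tally is integer-valued with mean $f_rg(Kg)^{r-1}$, so its relative variance is at least $[f_rg(Kg)^{r-1}]^{-1}-1$. As $Y_\infty\to0$ in the point model, Eq.~(\ref{eq:costpoint}) is thus smaller than the analogue cost by a factor at least of order $Y_\infty^{1-r}$.

Neither term in Eq.~(\ref{eq:costpoint}) can be improved by a better use of analogue histories. Write $p_d=\lambda_d/\lambda=k\mu/\nu_1$ and $p_f=\lambda_f/\lambda$.

\begin{theorem}\label{th:lower}
Fix a point model with $\nu_1\ge2$, $1/2\le k<1$ and $0<p_d\le1/6$, and let $r\ge1$ and $\varepsilon\le1/10$. Consider an algorithm that learns about the reaction rates only by sampling analogue histories, with any rule for starting them and for stopping. Suppose that it estimates the long-gate limit of $\kappa_r/T$ with relative root-mean-square error at most $\varepsilon$ in every point model with the same $S$, $\lambda$ and $P(n)$, and with $K$ and $p_d$ within a factor $3/2$ of the given values. Then, in the given model,
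\begin{equation}
N_h\ge\frac1{200\,\varepsilon^2}\Big[\frac1{(1-k)^2}+\frac{\nu_1}{k\mu}\Big].
\end{equation}
\end{theorem}

\begin{proof}
We perturb the model in two ways, each time at the expense of the capture probability, which remains at least $1/4$. In the first, $p_d$ is multiplied by $1+5\varepsilon$. In the second, $K$ is multiplied by $1+5\varepsilon$, which raises $p_f$ by at most $5\varepsilon/(\nu_1K)$. By Eq.~(\ref{eq:long}), the quantity to be estimated is $S(Kp_d)^r$ times a polynomial in $Kp_f$ with non-negative coefficients. Each perturbation therefore multiplies it by at least $1+5\varepsilon$.

The Kullback--Leibler divergence $D$ of one history is at most $\sum(P-P')^2/P'$, where $P$ and $P'$ are the original and perturbed probabilities of detection, fission and capture. In the two cases,
\[
D\le25\varepsilon^2p_d(1+4p_d)\le50\varepsilon^2p_d,\qquad
D\le\frac{25\varepsilon^2}{\nu_1^2K^2}(2\nu_1+4)\le\frac{50\varepsilon^2}{K^2}.
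\]
Compare the output of the algorithm with $1+2\varepsilon$ times the unperturbed value. Since $1+2\varepsilon\le(1-2\varepsilon)(1+5\varepsilon)$, Chebyshev's inequality shows that this test distinguishes the original model from either perturbation, with both error probabilities at most $1/4$. Wald's bound for sequential tests~\cite{Wald} states that any test with these error probabilities has $N_hD\ge\frac12\ln3>\frac12$. Hence $N_h\ge\max(1/p_d,K^2)/(100\varepsilon^2)$, which implies the claim.
\end{proof}

The second term of this bound is the scaling estimated in Ref.~\cite{GSN} for $r=2$. Equation~(\ref{eq:costpoint}) and Theorem~\ref{th:lower} show that it persists at all orders, and that the first term takes over when $Y_\infty$ exceeds a constant.

These cost results concern scaling. Our constants are far from optimal, and we report no simulations, so the gain for a particular core remains to be measured. The form factor is small for gates much shorter than the decay time, and for systems whose correlations come from a rarely visited region. The lower bound does not apply to deterministic solvers or to expected-value tallies, which use the cross sections directly. Theorem~\ref{th:main} is subject to none of these restrictions, but it does require independent histories, and so it excludes detector dead time and reactivity feedback.

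\end{document}
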